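# On a problem of Hajnal and Komjáth

Claude

*Autonomous unpublished manuscript*

Call a graph *obligatory* if it is a subgraph of every uncountably chromatic graph. Erdős and Hajnal [3] proved that a finite graph is obligatory exactly when it is bipartite. In 1984 Hajnal and Komjáth [4] asked which countable graphs are obligatory. They showed that the half graph is obligatory, even after adding a vertex joined to all its vertices of infinite degree, and that under CH a second such vertex is too much. Soukup [12] later removed the use of CH. Komjáth [7] solved the corresponding problem for the colouring number, but for the chromatic number no description has been found.

We show that ZFC does not decide which countable graphs are obligatory, provided that the $\omega$-Erdős cardinal is consistent. We define a single recursive bipartite graph $H$. If the $\omega$-Erdős cardinal does not exist in the constructible universe $L$, then $H$ is obligatory (Theorem 1). If that cardinal exists, then $H$ is not obligatory (Theorem 2). So the failure of $H$ to be obligatory has exactly the consistency strength of this cardinal, and no criterion in terms of integers, reals, sets of reals and so on can be proved to characterize the obligatory graphs (Theorem 3). In ZFC alone we prove that the countable obligatory graphs do not form an analytic set, and that none of them contains all the others (Theorem 4).

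Several ideas come from earlier work. In Lemma 3 we colour each vertex by the type of some ordinals attached to it and examine a monochromatic edge, as Komjáth and Shelah do in [8]. The rest of that proof follows arguments of Devlin and Paris [2] and Silver [11]. The graphs of Lemma 7 are ladder graphs in the tradition of [5] and [12]. Making the $k$-th lower neighbour satisfy a condition that grows with $k$ is a device of Lambie-Hanson [9], and the diagonalization is a simple form of Shelah's black box [10].

**Notation.** Subgraphs need not be induced. If $s\to v$ is an arc of a digraph, then $s$ is a *lower neighbour* of $v$ and $v$ is an *upper neighbour* of $s$. Paths in digraphs are directed, and their length is the number of arcs. Chromatic numbers of digraphs, and of sets of vertices, refer to the underlying graph. A union of finitely many countably chromatic graphs is countably chromatic.

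The relation $\lambda\to(\omega)^{<\omega}_2$ says that every $g:[\lambda]^{<\omega}\to2$ has an infinite homogeneous set, that is, a set $A$ with $g$ constant on each $[A]^n$. The $\omega$-Erdős cardinal $\kappa(\omega)$ is the least such $\lambda$, if there is one. We use three known facts.

(A) If a finite set $Z(v)$ is assigned to each vertex $v$, then the vertices can be split into countably many parts, none containing distinct $u,v$ with $u\in Z(v)$ [1]. In particular, a digraph is countably chromatic if each vertex has finitely many lower neighbours.

(B) Every uncountably chromatic graph has distinct vertices $z,x_i,y_i$ ($i<\omega$) such that $x_i$ is joined to $z$ and to all $y_j$ with $j\ge i$ [4].

(C) If $\kappa(\omega)$ exists, then it is strongly inaccessible, and $\kappa(\omega)$ exists in $L$ as well [6, 11].

**Definition.** From an oriented tree $W$ we obtain a bipartite graph $W^+$. For each arc $s\to v$ add new vertices $s',v_1,v_2,\dots$, join $s'$ to $v$, and join both $s$ and $s'$ to every $v_k$. Then forget the orientation.

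For $n\ge1$, an *$n$-round* is the walk on the integers, in unit steps, whose initial point, turning points and final point are
$$0,\ 2n,\ 0,\ 2n,\ 1,\ 2n,\ 2,\ \dots,\ 2n,\ n,\ 2n,\ 0 .$$
We call these integers *depths*. *Stage $n$* consists of $n$ consecutive $n$-rounds followed by one step from depth 0 to depth 1.

Starting from a root, we build an oriented tree $T$ by running through stages $1,2,\dots$, adding one level at each step.

- A *descent*, from depth $d$ to $d+1$, gives each vertex of the current level $d+1$ children, which are its lower neighbours.
- An *ascent*, from depth $d+1$ to $d$, gives each vertex of the current level one child, which is its upper neighbour.

The last level of stage $n$ is the first level of stage $n+1$. It has depth 1 in the former stage and depth 0 in the latter. A level of depth $d$ in stage $n$ has *height* $-n-d$, so every arc raises the height by one. Finally, $H=T^+$.

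**Theorem 1.** *Let $\lambda$ be an infinite cardinal such that $\lambda\to(\omega)^{<\omega}_2$ fails in $L$. Then every uncountably chromatic graph with at most $\lambda$ vertices contains $H$.*

Six lemmas precede the proof. The first turns the problem into one about digraphs.

**Lemma 1.** *Let $Y$ be an uncountably chromatic graph without infinite cliques. There is an uncountably chromatic acyclic digraph $D$, whose underlying graph is a subgraph of $Y$, such that*

(i) *the neighbourhood of each vertex in $D$ is countably chromatic;*

(ii) *if $s\to v$, then in $Y$ the vertex $v$ has infinitely many neighbours $s'$ such that $s$ and $s'$ have infinitely many common neighbours.*

**Proof.** Among the finite cliques with an uncountably chromatic set of common neighbours, the empty one included, take a maximal one. Restricting $Y$ to its common neighbours secures (i).

Call an ordered pair $(s,v)$ of adjacent vertices good if it satisfies the conclusion of (ii). In the configuration (B) the pair $(x_0,z)$ is good. Hence the edges that are good in neither direction form a countably chromatic graph. Order the vertices linearly. Either the good pairs with $s<v$ or those with $s>v$ form an uncountably chromatic digraph, and this is $D$. ∎

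Suppose that a countable oriented tree $W$ is embedded into $D$ in $\omega$ steps, where each step places finitely many vertices and can be made to avoid any given finite set. We then say that $W$ *embeds freely*. In this case $Y$ contains $W^+$. Indeed, after each step we use (ii) to choose $s'$ for each new arc, and one more $v_k$ for each arc placed so far, always among the unused vertices.

In Lemmas 2–6, $D$ is as in Lemma 1. For $n\ge1$, an *$n$-tower* is a sequence of nonempty sets $B_{-n},\dots,B_n\subseteq D$ with the following property for $-n\le h<n$: each vertex of $B_h$ has infinitely many upper neighbours in $B_{h+1}$, and each vertex of $B_{h+1}$ has infinitely many lower neighbours in $B_h$.

**Lemma 2.** *Let $\mathcal P$ be a set of paths $(p_{-n},\dots,p_n)$. Either the sets $B_h=\{p_h:p\in\mathcal P'\}$ form an $n$-tower for some $\mathcal P'\subseteq\mathcal P$, or $D$ can be split into countably many parts, none containing a path from $\mathcal P$.*

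**Proof.** We delete paths transfinitely. Suppose that for some $v$, $h$ and $h'=h\pm1$ the set of all $p_{h'}$, where $p$ is a remaining path with $p_h=v$, is finite and nonempty. Put this set into $Z(v)$ and delete all these paths.

If some paths remain when no deletion is possible, they give a tower. Otherwise every path of $\mathcal P$ contains some $v$ together with another vertex from $Z(v)$. Each pair $(v,h)$ is used at most once, so $Z(v)$ is finite and (A) applies. ∎

Let $r\ge1$. A set $E$ of arcs is an *$r$-shift* if there are functions $x_0,\dots,x_r$ on $D$ such that every arc $s\to v$ in $E$ satisfies
$$x_0(s)\ne x_0(v),\qquad x_{i+1}(s)=x_i(v)\quad(i<r).$$
A set of vertices is *$r$-small* if it is a countable union of sets inside each of which the arcs are covered by finitely many $r$-shifts. The $r$-small sets are closed under subsets and countable unions. If the arcs inside a set are covered by finitely many $r$-shifts and a countably chromatic graph, then the set is $r$-small.

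**Lemma 3.** *If $|D|\le\lambda$ and $D$ is $r$-small for every $r\ge1$, then $\lambda\to(\omega)^{<\omega}_2$ holds in $L$.*

**Proof.** For each $r$ fix a partition of $D$ and shifts witnessing $r$-smallness. Altogether these involve countably many parts and countably many functions. We may assume that the functions take values in $\lambda$. Let $\theta=(\lambda^+)^L$.

Enumerate the following properties of a vertex $v$: that $v$ lies in a given part, and that a given formula holds in $L_\theta$ of the values at $v$ of a given finite list of our functions. Call two vertices $k$-alike if they agree on the first $k$ properties. Some vertex $v$ has a $k$-alike lower neighbour $s_k$ for every $k$. Otherwise we could colour each vertex by a $k$ for which it has none, together with its first $k$ truth values, and this would be a proper countable colouring.

Fix a nonprincipal ultrafilter on $\omega$. For each $r$, almost all $s_k$ lie in the part of the $r$-th partition containing $v$. So one of the chosen $r$-shifts contains almost all the arcs $s_k\to v$. Let $x^r_0,\dots,x^r_r$ be its functions and put $y^r_i=x^r_i(v)$. For $i<r$ we have $y^r_i=x^r_{i+1}(s_k)$ for almost all $k$. Since $s_k$ and $v$ are $k$-alike, the assignment
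$$y^r_i\mapsto y^r_{i+1}\qquad(r\ge1,\ i<r)\tag{1}$$
preserves the truth of all formulas in $L_\theta$. Also $x^r_0(s_k)\neq x^r_1(s_k)$ for almost all $k$, so $y^r_0\ne y^r_1$.

Let $M_n\prec L_\theta$ consist of the elements definable from the $y^r_i$ with $i+n\le r$. Then $M_{n+1}\subseteq M_n$, and (1) extends to an elementary embedding $M_{n+1}\to M_n$. This embedding differs from the inclusion at $y^{n+1}_0<\lambda$. By condensation $M_n\cong L_{\alpha_n}$ with $\alpha_{n+1}\le\alpha_n$. Choose $n$ with $\alpha_{n+1}=\alpha_n=\alpha$. The two embeddings induce elementary embeddings of $L_\alpha$ into itself. One of them, $\sigma$, moves an ordinal below $\bar\lambda$, the collapse of $\lambda$. Here $\lambda$ is definable as the largest cardinal of $L_\theta$, so $\sigma(\bar\lambda)=\bar\lambda$.

Suppose that the partition relation fails in $L$, and let $g$ be the $<_L$-least counterexample. It is definable in $L_\theta$, so $\sigma$ fixes its collapse $\bar g$. Let $\nu_0$ be the least ordinal moved by $\sigma$, and put $\nu_{m+1}=\sigma(\nu_m)$. Then $\nu_0<\nu_1<\dots<\bar\lambda$. For $i_1<\dots<i_l$, the model $L_\alpha$ satisfies
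$$\bar g(a\cup\{\nu_{i_1},\dots,\nu_{i_l}\})=\bar g(a\cup\{\nu_{i_1+1},\dots,\nu_{i_l+1}\})\quad\text{for all finite }a\subseteq\nu_0 .$$
Apply the powers of $\sigma$ to these statements. We find that the colour of a finite subset of $\{\nu_m:m<\omega\}$ is unchanged when all its indices from some point on are raised by one. Every $l$-element set of indices arises from $\{0,\dots,l-1\}$ by such moves, so $\{\nu_m:m<\omega\}$ is homogeneous for $\bar g$.

Thus $g$ has an infinite homogeneous set. The tree of finite homogeneous sets for $g$, ordered by end extension, is therefore ill-founded. It is then ill-founded in $L$, a contradiction. ∎

In the next three lemmas $r\ge1$ is fixed.

**Lemma 4.** *Let $N\subseteq D$. For each $v\in N$ let $\varphi(v)$ be a finite set of neighbours of $v$, and let $Z(v)$ be a finite set. Suppose that $\varphi(w)\cap Z(u)\ne\emptyset$ whenever a path of length $r$ inside $N$ leads from $u$ to $w$. Then $N$ is $r$-small.*

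**Proof.** By splitting $N$ we may assume that $|Z(v)|\le q$ for all $v$. For $i\le r$ let $\mathcal A_i(v)$ consist of the sets $\varphi(w)$, where $w$ is the end of a path of length $i$ inside $N$ starting at $v$. Let $\mathcal M_i(v)$ consist of the inclusion-minimal sets of size at most $q$ that meet all members of $\mathcal A_i(v)$.

Each $\mathcal M_i(v)$ is finite. Indeed, any of its members is reached from $\emptyset$ in at most $q$ steps, by adding at each step an element of the first member of $\mathcal A_i(v)$, in a fixed well-ordering, that is not yet met. The family $\mathcal M_r(v)$ is nonempty by hypothesis, and $\mathcal M_0(v)$ consists of the singletons from $\varphi(v)$. If $s\to v$ inside $N$ and $i<r$, then $\mathcal A_i(v)\subseteq\mathcal A_{i+1}(s)$. Hence
$$\text{every member of }\mathcal M_{i+1}(s)\text{ includes a member of }\mathcal M_i(v).\tag{2}$$

List the elements of the members of $\mathcal M_0(v),\dots,\mathcal M_r(v)$ as $z_1(v),\dots,z_m(v)$. Split $N$ into countably many parts on which $m$ and the families
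$$\mathcal I_i=\{I\subseteq\{1,\dots,m\}:\{z_k(v):k\in I\}\in\mathcal M_i(v)\}$$
are constant. Fix one part. The *pattern* of an arc $s\to v$ inside it is $\{(k,l):z_k(s)=z_l(v)\}$. There are finitely many patterns; let $\pi$ be one that occurs.

By (2) we can successively choose $I_r,\dots,I_0$, with $I_i\in\mathcal I_i$, so that for each $l\in I_i$ there is a $k\in I_{i+1}$ with $(k,l)\in\pi$. Let $I_0=\{k_0\}$, and choose $k_{i+1}\in I_{i+1}$ with $(k_{i+1},k_i)\in\pi$ for $i<r$. Put $x_i(v)=z_{k_i}(v)$. Then $x_{i+1}(s)=x_i(v)$ for all arcs of pattern $\pi$. Those with $x_0(s)\ne x_0(v)$ form an $r$-shift. As $x_0(v)$ is a neighbour of $v$, the others form a vertex-disjoint union of subgraphs of neighbourhoods, which is countably chromatic by (i). ∎

Let $F$ be a finite digraph. A *copy* of $F$ is an injection $e:F\to D$ taking arcs to arcs. For $a\in F$ let $\varphi_a(e)$ be the image under $e$ of the set of all neighbours of $a$. For a family $\mathcal E$ of copies put $\mathcal E(a)=\{e(a):e\in\mathcal E\}$.

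A vertex $u$ is *$(\mathcal E,a)$-fertile* if for every finite set $Z$ there are $e\in\mathcal E$ and a path $u\to u_1\to\dots\to u_r=e(a)$ such that $u_1,\dots,u_r$ and the elements of $\varphi_a(e)$ are distinct and lie outside $Z$.

A nonempty family $\mathcal E$ is a *core* if for all $a\in F$, $w\in\mathcal E(a)$ and $n\ge r$ there is an $n$-tower such that $w\in B_0\subseteq\mathcal E(a)$ and all vertices of $B_{-r}$ are $(\mathcal E,a)$-fertile.

**Lemma 5.** *If $F$ has no core, then some $r$-small set meets every copy of $F$.*

**Proof.** Let $\mathcal E_0$ be the family of all copies, and take intersections at limit ordinals. If $\mathcal E_\xi\neq\emptyset$, choose $a_\xi,w_\xi,n_\xi$ showing that it is not a core. Obtain $\mathcal E_{\xi+1}$ by deleting the copies with $e(a_\xi)=w_\xi$. Eventually nothing remains, so the vertices $w_\xi$ meet every copy. It suffices to prove, for fixed $a$ and $n\ge r$, that
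$$N=\{w_\xi:a_\xi=a,\ n_\xi=n\}$$
is $r$-small.

Each $w\in N$ comes from a unique $\xi=\xi(w)$ with $a_\xi=a$. Choose $e_w\in\mathcal E_{\xi(w)}$ with $e_w(a)=w$, and put $\varphi(w)=\varphi_a(e_w)$. For $u\in N$ let $\mu(u)$ be the least $\mu$ such that $u$ is not $(\mathcal E_\mu,a)$-fertile, and let the finite set $Z(u)$ witness this.

Let $\mathcal P$ consist of the paths $(p_{-n},\dots,p_n)$ inside $N$ for which $p_{-r}$ is $(\mathcal E_{\xi(p_0)},a)$-fertile. Suppose that a subfamily of $\mathcal P$ gives a tower. Take $w\in B_0$ with $\xi=\xi(w)$ least. Then $B_0\subseteq\mathcal E_\xi(a)$, and every vertex of $B_{-r}$ is $(\mathcal E_\xi,a)$-fertile. This contradicts the choice of $w_\xi$.

By Lemma 2 and (A), we can therefore split $N$ into countably many parts $P$ that contain no path from $\mathcal P$ and no distinct $u,v$ with $u\in Z(v)\cup\varphi(v)$. Let $P'$ consist of the vertices that are both the start and the end of paths of length $n$ inside $P$. The set $P\setminus P'$ is finitely chromatic: colour its vertices by the lengths, cut off at $n$, of the longest paths in $P$ starting and ending at them.

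Consider a path of length $r$ from $u$ to $w$ inside $P'$. It extends to a path $(p_{-n},\dots,p_n)$ inside $P$ with $p_{-r}=u$ and $p_0=w$. This path is not in $\mathcal P$, so $\mu(u)\le\xi(w)$ and $e_w\in\mathcal E_{\mu(u)}$. The vertices after $u$ on the path from $u$ to $w$ avoid $Z(u)$ and $\varphi(w)$. By the choice of $Z(u)$, it follows that $\varphi(w)\cap Z(u)\ne\emptyset$. Lemma 4 now shows that $P'$ is $r$-small. ∎

For a finite digraph $F$ and $U\subseteq F$ we define sets $A_k(U)\subseteq F\times\{0,\dots,r\}$. Put $A_0(U)=U\times\{1\}$. Obtain $A_{k+1}(U)$ from $A_k(U)$ by adding every $(a,i)$ such that

(α) $i\ge1$ and $(b,i-1)\in A_k(U)$ for some upper neighbour $b$ of $a$, or

(β) $i<r$ and $(b,i+1)\in A_k(U)$ for at least $i+1$ lower neighbours $b$ of $a$.

These sets reach their final value $A(U)$ by step $|F|(r+1)$. Call $F$ *twisted* if $U\times\{0\}\subseteq A(U)$ for some nonempty $U$.

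**Lemma 6.** *If $N\subseteq D$ induces no twisted finite digraph, then $N$ is $r$-small.*

**Proof.** Let $F\subseteq N$ be finite. Put $U_0=F$ and $U_{n+1}=\{a:(a,0)\in A(U_n)\}$. These sets decrease, and they are eventually empty because $F$ is not twisted. Let $\rho_F(a,i)$ be the number of $n$ with $(a,i)\in A(U_n)$. It is finite, and $(a,i)\in A(U_n)$ holds exactly when $n<\rho_F(a,i)$.

Let $v\in F$ and $i<r$. By (α), every lower neighbour $s\in F$ of $v$ satisfies $\rho_F(s,i+1)\ge\rho_F(v,i)$. By (β), the inequality is strict for at most $i$ of them. Moreover, if $\rho_F(a,0)=n$, then $a\in U_n$, and so $\rho_F(a,1)>n$.

Take an ultrafilter on the finite subsets of $N$ containing $\{F:v\in F\}$ for each $v\in N$. Let $x_i(v)$ be the class of $F\mapsto\rho_F(v,i)$ in the corresponding ultrapower of $\omega$. Then $x_0(s)\ne x_1(s)$ for all $s\in N$. For each $v\in N$ and $i<r$, at most $i$ lower neighbours $s\in N$ have $x_{i+1}(s)\ne x_i(v)$. These exceptional arcs form a countably chromatic graph by (A), and the other arcs inside $N$ form an $r$-shift. ∎

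**Proof of Theorem 1.** Let $Y$ be the given graph. We may assume that it has no infinite clique. Take $D$ from Lemma 1. By Lemma 3 there is an $r$ for which $D$ is not $r$-small.

There are only countably many finite digraphs up to isomorphism. So by Lemma 5 we can remove an $r$-small set meeting every copy of every finite digraph that has no core. The remainder is not $r$-small, and by Lemma 6 it contains a twisted digraph $F$. Fix a core $\mathcal E$ for $F$ and a nonempty $U$ with $U\times\{0\}\subseteq A(U)$. Put $n_0=|F|(r+1)$. We construct a free embedding $f$ of $T$ into $D$.

**Claim.** *Suppose that $f$ is defined on finitely many vertices, that $f(t)\in\mathcal E(a)$, and that no descendant of $t$ is mapped yet. Let $\Lambda$ be the set of descendants of $t$ on a later level of the same height as $t$, and let $Z$ be finite. Then $f$ extends injectively to the descendants of $t$ as far as $\Lambda$, with new values outside $Z$, so that $f[\Lambda]\subseteq\mathcal E(a)$.*

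*If the last $r$ steps from $t$ to $\Lambda$ are ascents, we can also arrange that $f(t')=e_{t'}(a)$ for $t'\in\Lambda$, where $e_{t'}\in\mathcal E$ and the sets $\varphi_a(e_{t'})$ are disjoint from each other, from $Z$ and from the range of $f$.*

**Proof.** Take a sufficiently tall tower through $f(t)$, as in the definition of a core. Map the finitely many descendants one at a time, level by level, sending a vertex whose height exceeds that of $t$ by $h$ into $B_h$. There are infinitely many choices at each step.

For the second statement, stop $r$ levels before $\Lambda$. The vertices of that level have been sent into $B_{-r}$, and each has a single line of descendants leading to $\Lambda$. Apply fertility to them one after another, avoiding $Z$ and all vertices used or reserved so far. ∎

Choose $a\in U$ and a sufficiently tall tower with $B_0\subseteq\mathcal E(a)$. Map the first $n_0-1$ stages of $T$ into this tower as above, so that the first level of stage $n_0$ goes into $B_0$.

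From now on we maintain the following condition for every mapped vertex $t$ whose children are not yet mapped.

(∗) The vertex $t$ has depth $i\le r$ in some stage $n\ge n_0$. For some $a\in F$ and $m\le n_0$, it lies no later than the end of round $m$ of that stage, $f(t)\in\mathcal E(a)$, and $(a,i)\in A_{n_0-m}(U)$.

Here the end of round 0 means the beginning of the stage. At present (∗) holds with $i=m=0$. Take a vertex $t$ as in (∗).

Suppose first that $(a,i)\in U\times\{1\}$. The last level of the stage has the same height as $t$, so the Claim extends $f$ to the descendants of $t$ on that level, with values in $\mathcal E(a)$. These vertices have depth 0 in stage $n+1$. As $a\in U$, they satisfy (∗) with $m=0$.

Otherwise $m<n_0$, and $(a,i)$ satisfies (α) or (β) with $k=n_0-m-1$. Round $m+1$ of stage $n$ has a level of depth $i$ that is preceded, within the round, by $r$ ascents, and is followed, within the round, by an ascent in case (α) and by a descent in case (β). Indeed, in case (α) use the final run from $2n$ to 0, and in case (β) use the turning point $i$. In both cases $2n-i\ge r$.

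Apply the second part of the Claim to this level. In case (α), map the child of each $t'\in\Lambda$ to $e_{t'}(b)$, where $b$ is the upper neighbour given by (α). In case (β), map the $i+1$ children of $t'$ to the vertices $e_{t'}(b)$, for $i+1$ lower neighbours $b$ given by (β). The map remains an injection preserving arcs, and the children satisfy (∗) with $m+1$ in place of $m$.

Treating the waiting vertices in the order in which they appear, we map all of $T$. Every step is finite and can avoid any given finite set. Thus $T$ embeds freely, and $Y$ contains $T^+=H$. ∎

**Theorem 2.** *If $\kappa=\kappa(\omega)$ exists, then there is a graph of cardinality $\kappa$ and chromatic number $\aleph_1$ that does not contain $H$.*

We give the construction in a general form, which will be used again for Theorem 4. Write $\mathcal H_\kappa$ for the family of sets of hereditary cardinality less than $\kappa$.

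**Lemma 7.** *Let $\kappa$ be regular and uncountable, let $S\subseteq\mathcal H_\kappa$, and let $R_k$ ($k<\omega$) be pairwise disjoint binary relations on $S$. Assume the following.*

(a) *If $I_k\subseteq S$ contains no $y,x$ with $yR_kx$, for each $k$, then $\bigcup_kI_k\ne S$.*

(b) *If for every $m$ there are $y\in S$ and $k,k'\ge m$ with $yR_kx$ and $yR_{k'}x'$, then $x=x'$.*

*Then there is a digraph $X\subseteq\mathcal H_\kappa$ of chromatic number $\aleph_1$, with labels $x^v\in S$ on its vertices and indices from $\omega$ on its arcs, such that*

1. *the arcs entering a vertex have distinct indices, and $x^sR_kx^v$ if $s\to v$ has index $k$;*
2. *there is no infinite sequence $v_0\leftarrow v_1\leftarrow\cdots$;*
3. *for every oriented tree $W$, every embedding of $W^+$ into the underlying graph of $X$ preserves the directions of the arcs of $W$.*

**Proof.** We define the vertices by recursion on rank. A vertex is a quadruple $v=(x^v,\eta^v,\tau^v,\ell^v)\in\mathcal H_\kappa$, where $x^v\in S$, $\eta^v<\kappa$, $\tau^v$ is an $\omega$-sequence, and $\ell^v$ is a function from a subset of $\omega$ to vertices. We put an arc of index $k$ from $\ell^v(k)$ to $v$. Let $C(s)$ be the countable set consisting of $s$ and all vertices from which a path leads to $s$.

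There are two requirements on $v$. The sets $C(\ell^v(k))$ must be pairwise disjoint, and each $s=\ell^v(k)$ must satisfy
$$x^sR_kx^v,\qquad\eta^s>\eta^v,\qquad\tau^s(k)=(\eta^v,\ \tau^v{\restriction}k,\ \ell^v{\restriction}k).\tag{3}$$
Statements 1 and 2 are clear. Colouring by recursion on rank shows that the chromatic number is at most $\aleph_1$.

Suppose that $v$ and $v'$ have infinitely many common lower neighbours. Then $x^v=x^{v'}$ by (b). As the $R_k$ are disjoint, the two arcs from each common lower neighbour to $v$ and $v'$ have the same index. These indices are unbounded, so (3) gives $v=v'$.

Next, every 4-cycle of the underlying graph has two sources and two sinks. Otherwise it has one of each, and the source lies in $C(s)$ for two different lower neighbours $s$ of the sink. Consider the image of the vertices $s,s',v,v_1,v_2,\dots$ belonging to an arc $s\to v$ of $W$. By what we have just seen, $v,v_1,v_2,\dots$ are either all upper neighbours of both $s$ and $s'$, or all lower neighbours of both. The previous paragraph excludes the latter. This proves statement 3.

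Now let $c:X\to\omega$ be any colouring. Let $S_k$ consist of those $x\in S$ such that for all $\sigma\in\mathcal H_\kappa$ and $\beta<\kappa$ there is a vertex $s$ with
$$c(s)=k,\qquad x^s=x,\qquad\tau^s(k)=\sigma,\qquad\eta^s>\beta .$$
Let $I_k$ consist of those $x\in S_k$ for which no $y\in S_k$ has $yR_kx$. By (a), choose $x\in S$ outside every $I_k$, and put $K=\{k:x\in S_k\}$.

For $k\notin K$ let $\sigma_k,\beta_k$ witness $x\notin S_k$. Put $\tau(k)=\sigma_k$ for these $k$, put $\tau(k)=0$ for $k\in K$, and choose $\eta<\kappa$ above all the $\beta_k$.

For $k\in K$ take $y_k\in S_k$ with $y_kR_kx$. By recursion on $k\in K$, choose a vertex $s=\ell(k)$ of colour $k$ and label $y_k$ with $\tau^s(k)=(\eta,\tau{\restriction}k,\ell{\restriction}k)$. Take $\eta^s$ above $\eta$ and above $\eta^t$ for all $t$ in the earlier sets $C(\ell(j))$. Since $\eta^t\ge\eta^s$ for $t\in C(s)$, the sets $C(\ell(k))$ are disjoint.

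Thus $v=(x,\eta,\tau,\ell)$ is a vertex. Its colour $k$ lies in $K$, since otherwise $v$ contradicts the choice of $\sigma_k,\beta_k$. But then $v$ has the same colour as its neighbour $\ell(k)$. ∎

**Proof of Theorem 2.** Let $S$ be the set of strictly increasing $\omega$-sequences in $\kappa$. Put $yR_kx$ if
$$y_{i+1}=x_i\ \ (i\le k)\qquad\text{and}\qquad y_{k+2}>\sup_ix_i .$$
These relations are disjoint and satisfy (b).

To check (a), let the sets $I_k$ be given. Call $a\in[\kappa]^{k+2}$ *large* if the values $y_{k+2}$, for $y\in I_k$ beginning with $a$, are unbounded in $\kappa$. Otherwise let $\beta(a)<\kappa$ bound these values. As $\kappa$ is regular, there are $\kappa$ many $\delta<\kappa$ such that $\beta(a)<\delta$ whenever $a\subseteq\delta$ and $\beta(a)$ is defined. Among them choose $\alpha_0<\alpha_1<\cdots$ homogeneous for largeness, and let $x=(\alpha_1,\alpha_2,\dots)$.

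Suppose that $x\in I_k$. The set $\{\alpha_1,\dots,\alpha_{k+2}\}$ is large, since otherwise $x_{k+2}=\alpha_{k+3}$ would exceed its bound. Hence $\{\alpha_0,\dots,\alpha_{k+1}\}$ is large too. This gives $y\in I_k$ with $yR_kx$, which is impossible. So (a) holds.

Let $X$ be given by Lemma 7. It has cardinality $\kappa$, as $\kappa$ is inaccessible. If $s\to v$ has index $k$, then $x^v_d\le x^s_{d+1}$ for all $d$, with equality for $d\le k$.

Suppose that $X$ contains $H$. By statement 3 we may regard $T$ as a subdigraph of $X$. We follow a branch of $T$, and at a vertex $t$ of depth $d$ we record the ordinal $x^t_d$.

- At an ascent the recorded ordinal does not increase.
- At a descent from depth $d$, the $d+1$ children are joined to $t$ by arcs of distinct indices. We pass to a child whose arc has index at least $d$, and the ordinal is unchanged.
- At the end of a stage, depth 1 is renamed depth 0, and the ordinal drops from $x^t_1$ to $x^t_0$.

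There are infinitely many stages, so we obtain an infinite decreasing sequence of ordinals, a contradiction. ∎

**Theorem 3.** (a) *If ZFC is consistent, then so is ZFC + "$H$ is obligatory". The theory ZFC + "$H$ is not obligatory" is equiconsistent with ZFC + "$\kappa(\omega)$ exists".*

(b) *If $V=L$, then $H$ is obligatory if and only if $\kappa(\omega)$ does not exist. If it does exist, it is the least cardinality of an uncountably chromatic graph not containing $H$.*

(c) *Assume that ZFC + "$\kappa(\omega)$ exists" is consistent. Then for no $n$ is there a formula of $n$-th order arithmetic that ZFC proves to define the set of obligatory graphs on $\omega$.*

**Proof.** Part (b) and the equiconsistency are immediate from Theorems 1 and 2. By Theorem 1 and (C), $H$ is obligatory in every model of $V=L$ without inaccessible cardinals, which completes (a).

For (c), by (C) we may work in a model of $V=L$ in which $\kappa=\kappa(\omega)$ exists. There $H$ is not obligatory. But $V_\kappa$ satisfies ZFC + $V=L$ + "$\kappa(\omega)$ does not exist", so $H$ is obligatory in $V_\kappa$. The two models agree on all statements of $n$-th order arithmetic. ∎

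The last result needs no consistency assumption.

**Theorem 4.** *Let $W\subseteq\omega^{<\omega}$ be a nonempty tree, with each edge oriented from the child to the parent. Then $W^+$ is obligatory if and only if $W$ has no infinite branch. Consequently the set of obligatory graphs on $\omega$ is not analytic, and no countable obligatory graph contains all the others.*

**Proof.** Take $\kappa=\omega_1$ and $S=2^\omega$, and put $yR_kx$ if $y$ and $x$ first differ at $k$. Condition (b) of Lemma 7 is clear. For (a), choose $x$ bit by bit: all members of $I_k$ extending $x{\restriction}k$ have the same $k$-th bit, and we take the other one. By statements 2 and 3, the resulting graph does not contain $W^+$ when $W$ has an infinite branch.

Conversely, let $W$ be well-founded and let $Y$ be uncountably chromatic. We may assume that $Y$ has no infinite clique, and take $D$ from Lemma 1. Put $D_0=D$. Let $D_{\alpha+1}$ consist of the vertices of $D_\alpha$ with infinitely many lower neighbours in $D_\alpha$, and take intersections at limits. Each $D_\alpha\setminus D_{\alpha+1}$ is countably chromatic by (A), so $D_\alpha$ is infinite for all $\alpha<\omega_1$.

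Map the nodes of $W$ one at a time, parents before children, sending a node of rank $\alpha$ into $D_\alpha$. A child has smaller rank than its parent, so there are always infinitely many choices. Thus $W$ embeds freely, and $Y$ contains $W^+$.

The map $W\mapsto W^+$ can be coded in a Borel way, and the set of well-founded trees is not analytic. Hence the set of obligatory graphs on $\omega$ is not analytic. Finally, if one countable obligatory graph contained all the others, this set would consist exactly of the graphs embeddable in it, and so would be analytic. ∎
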